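# A Direct Construction of Rational Homology 5-Spheres with Positive Ricci Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that for every integer $k>1$ the simply connected spin 5-manifold with $H_2\cong\mathbb Z_k\oplus\mathbb Z_k$ carries a metric of positive Ricci curvature. The metric is obtained by resolving three singular circles in a quotient of the round sphere, and no existence theorem for differential equations is used. Boyer and Galicki asserted that the metric can always be chosen Sasakian. By a theorem of Kollár this is false when $30$ divides $k$. We give a short proof of the Sasakian statement for all other $k$.

## Introduction

Torsion in $H_2$ is the main difficulty in deciding which simply connected 5-manifolds have metrics of positive Ricci curvature. The manifolds themselves were classified by Smale and Barden [Sm, Bar], and we need only the spin case. All homology is with integer coefficients.

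**Theorem** [Sm]. *A closed simply connected spin 5-manifold is determined up to diffeomorphism by $H_2$. The groups that occur are $\mathbb Z^r\oplus G\oplus G$ with $G$ finite abelian.*

Let $M_k$ be the rational homology sphere with $r=0$ and $G=\mathbb Z_k$. Sha and Yang [SY] settled the torsion-free case, and Boyer and Galicki [BG1] took up the case of torsion. Their abstract asserts that for every $k>1$ some simply connected spin rational homology 5-sphere with $|H_2|=k^2$ has positive Ricci curvature. Their Theorem A adds that the metric is Sasakian. This addition cannot hold for every $k$.

**Theorem** [Ko, Theorem 1.6]. *Let $L$ be a rational homology 5-sphere with $H_1(L)=0$ that is a Seifert bundle over a complex orbifold with positive orbifold first Chern class. If $H_2(L)$ has an element of order at least $12$, then $H_2(L)\cong\mathbb Z_m\oplus\mathbb Z_m$ with $30\nmid m$.*

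A Sasakian metric of positive Ricci curvature can be perturbed to a quasi-regular one [Ru], which gives such a Seifert bundle. If $30\mid k$, an abelian group of order $k^2$ has an element of order $30$. So **Theorem A of [BG1] is false as printed whenever $30\mid k$**. The gap is in Lemma 2.6 of that paper, where the Fano index is computed without the branch divisor. An erratum appeared in 2006.

For $30\nmid k$ the Sasakian statement is known [BG2, Ko, BG3]. The proofs compute homology with the Milnor–Orlik calculus or a Leray spectral sequence, and obtain the metric by solving a complex Monge–Ampère equation. For $30\mid k$ we have found no proof even of the Riemannian statement. The closest result is that of Reiser and Tripaldi [RT], who obtain positive Bakry–Émery Ricci curvature on all closed simply connected spin 5-manifolds. This leaves the following

**Question.** *Does every $M_k$ have a metric of positive Ricci curvature, and can one construct it directly?*

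Both answers are yes. We prove the statement in the abstract of [BG1] for all $k$, and the Sasakian statement for all $k$ for which it is true.

**Theorem A.** *Let $k>1$ be an integer.*

1. *$M_k$ admits a Riemannian metric of positive Ricci curvature.*
2. *If $30\nmid k$, then $M_k$ admits a Sasakian metric of positive Ricci curvature.*

Since we identify the group $H_2$ and not just its order, Smale's theorem gives

**Corollary B.** *For distinct primes $p_1,\dots,p_r$ and positive integers $s_1,\dots,s_r$, the manifold $M_{p_1^{s_1}}\#\cdots\#M_{p_r^{s_r}}$ has a metric of positive Ricci curvature. The metric can be chosen Sasakian unless $2$, $3$ and $5$ all occur among the $p_i$.*

Part (1) comes from one construction that works for every $k$. We divide the round $S^5$ by $\mathbb Z_k\times\mathbb Z_k$ and replace a tube around each of the three singular circles by a bundle of Gibbons–Hawking spaces. The curvature is controlled by one Hessian inequality, and $H_2$ is read from one exact sequence. Yau's theorem, Sasakian geometry and singularity theory are not needed.

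Gluing gravitational instantons into an orbifold of positive Ricci curvature goes back to Anderson [An] in dimension four; see also Zhou [Zh]. Resolutions twisted along the singular set are familiar from Joyce's work [Joy], and Sung [Su] has used Kummer-type constructions in dimension five. Our contribution is the choice of orbifold and twisting, together with the short curvature argument.

For part (2) we use known links and, like the earlier proofs, the transverse form of Yau's theorem. There the simplification is only in the topology, which is done for all cases at once and without Alexander polynomials.

## 1. Ricci Curvature and Gibbons–Hawking Spaces

We write $\nabla^2$ for the Hessian and $\Delta$ for its trace. Given a Riemannian 4-manifold $(X,h)$ and a smooth function $v:X\to[0,1)$, define a metric on $S^1\times X$ by

$$g(h,v)=\frac{4h+(1-v)^2\,d\theta^2}{(1+v)^2},\qquad \theta\in\mathbb R/2\pi\mathbb Z .$$

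On the unit ball of $\mathbb C^2$, with $h=|dw|^2$ and $v=|w|^2$, this is the round metric of $S^5$ in the coordinates

$$z=\frac{\big((1-|w|^2)e^{i\theta},\;2w\big)}{1+|w|^2}\in S^5\subset\mathbb C\times\mathbb C^2 .\tag{1.1}$$

**Lemma 1.2.** *If $h$ is Ricci-flat and $\nabla^2v\ge|dv|^2h$, then $g(h,v)$ has nonnegative Ricci curvature.*

**Proof.** The metric is the warped product $\tilde h+\psi^2d\theta^2$, where $\tilde h=4(1+v)^{-2}h$ and $\psi=(1-v)/(1+v)$. Its Ricci tensor is

$$\operatorname{Ric}_{\tilde h}-\psi^{-1}\tilde\nabla^2\psi-\psi\,(\tilde\Delta\psi)\,d\theta^2 .$$

The formulas for a conformal change [Bes, 1.159] give

$$\operatorname{Ric}_{\tilde h}=\frac{2\,\nabla^2v}{1+v}+\frac{(1+v)\Delta v-3|dv|^2}{(1+v)^2}\,h,
\qquad
-\tilde\nabla^2\psi=\frac{2}{(1+v)^2}\Big(\nabla^2v-\frac{|dv|^2}{1+v}\,h\Big).$$

The hypothesis implies $\Delta v\ge4|dv|^2$, so both tensors are nonnegative. Taking the trace of the second gives $-\tilde\Delta\psi\ge0$. ∎

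The next lemma is due to Aubin and Ehrlich [Au, Eh]. We include a proof.

**Lemma 1.3.** *Let $(M^5,g)$ be closed and connected, with $\operatorname{Ric}\ge0$ everywhere and $\operatorname{Ric}>0$ at some point. Then $M$ has a metric of positive Ricci curvature.*

**Proof.** Take a closed ball $B$ on which $\operatorname{Ric}>0$. Take a Morse function $\phi$, and compose it with a diffeomorphism so that its critical points lie in the interior of $B$. For $f=e^{\lambda\phi}$ with $\lambda>0$ we have

$$P:=3\nabla^2f+(\Delta f)\,g\;\ge\;\lambda f\,\big(\lambda|d\phi|^2-C\big)\,g,$$

with $C$ independent of $\lambda$. Fix $\lambda$ so large that $P>0$ on the compact set $M\setminus\operatorname{int}B$. The Ricci tensor of $e^{-2\tau f}g$ is $\operatorname{Ric}_g+\tau P+O(\tau^2)$. For small $\tau>0$ it is positive both on $B$ and off $B$. ∎

Now fix $k>1$ and put $\zeta=e^{2\pi i/k}$. Let $\mathbb Z_k$ act on $\mathbb C^2$ by $(y_1,y_2)\mapsto(\zeta y_1,\zeta^{-1}y_2)$, and put $r=|y|$.

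We recall the Gibbons–Hawking construction [GH, AKL]. Given distinct points $p_1,\dots,p_k\in\mathbb R^3$, let $V=\frac12\sum_j|x-p_j|^{-1}$. Over the complement of these points there is a circle bundle with a connection form $\alpha$ satisfying $d\alpha=*dV$. Adding one point over each $p_j$ gives a complete Ricci-flat Kähler surface $X$, with metric and Kähler form

$$h=V|dx|^2+V^{-1}\alpha^2,\qquad \omega=dx_3\wedge\alpha+V\,dx_1\wedge dx_2 .\tag{1.4}$$

With $V_0=k/(2|x|)$ and the corresponding connection $\alpha_0$, the same formulas give the flat Kähler structure of $(\mathbb C^2\setminus0)/\mathbb Z_k$. The projection is then $x=\frac1{2k}\big(2y_1y_2,\ |y_1|^2-|y_2|^2\big)\in\mathbb C\times\mathbb R$.

We place the points at the vertices of a regular polygon, $p_j=(\zeta^j,0)$.

**Lemma 1.5.** *This $X$ has a holomorphic isometry $\sigma$ of order $k$ with the following properties.*

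*(a) The complement of a compact set in $X$ is identified with $\{r>R_0\}\subset\mathbb C^2/\mathbb Z_k$. There $\sigma(y_1,y_2)=(\zeta y_1,y_2)$, and $h$ and $\omega$ differ from the flat tensors by terms whose $m$-th derivatives are $O(r^{-2-m})$.*

*(b) $X$ is homotopy equivalent to a simply connected 2-complex, and $H_2(X)\cong\mathbb Z[\sigma]/(1+\sigma+\dots+\sigma^{k-1})$.*

**Proof.** Let $\rho$ be the rotation by $2\pi/k$ about the $x_3$-axis. On $\{|x|>2\}$ the closed 2-form $*d(V-V_0)$ is $\rho$-invariant and $O(|x|^{-3})$. Integration along rays from infinity gives a $\rho$-invariant primitive $\beta=O(|x|^{-2})$. These estimates, and $V-V_0=O(|x|^{-2})$, improve by one power of $|x|$ with each derivative.

Over a simply connected base, a circle bundle with connection is determined by its curvature. So over $\{|x|>2\}$ we may identify the two bundles in such a way that $\alpha=\alpha_0+\beta$. Since $|x|=r^2/2k$, the estimates in (a) follow from (1.4).

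The rotation $\rho$ preserves $V$, and $\mathbb R^3\setminus\{p_j\}$ is simply connected. Hence $\rho$ lifts to a bundle automorphism preserving $\alpha$, uniquely up to the circle action. Over $\{|x|>2\}$ one such lift is $(y_1,y_2)\mapsto(\zeta y_1,y_2)$, and we let $\sigma$ be the global lift extending it. Then $\sigma^k=1$ by uniqueness. By (1.4), $\sigma$ preserves $h$ and $\omega$, and so it extends to the completion $X$.

For (b), retract $\mathbb R^3$ onto the union of the segments $[0,p_j]$ and lift the deformation horizontally. This retracts $X$ onto $k$ discs $D_j$ whose common boundary is the fibre over $0$. That complex is simply connected, and its second homology is $\{\sum n_jD_j:\sum n_j=0\}$. Since $\sigma D_j=D_{j+1}$, the claim follows. ∎

## 2. The Construction

Consider the group

$$A=\{\operatorname{diag}(a_1,a_2,a_3):\ a_j^k=1,\ a_1a_2a_3=1\}\cong\mathbb Z_k^2$$

acting on $S^5\subset\mathbb C^3$. It acts freely away from the three circles $C_j=\{|z_j|=1\}$. The circle $C_j$ is fixed by the subgroup $A_j=\{a_j=1\}\cong\mathbb Z_k$, and these subgroups generate $A$. The tubes $T_j=\{|z_j|\ge4/5\}$ are disjoint. Put

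$$U=\Big(S^5\setminus\bigcup_j\operatorname{int}T_j\Big)\Big/A .$$

In the coordinates (1.1) we have $T_1=S^1\times\{|w|\le1/3\}$, and $A_1$ acts on $w$ by the $\mathbb Z_k$-action of Section 1. The group $A/A_1$ is generated by $\operatorname{diag}(\zeta^{-1},\zeta,1)$, which acts by

$$s(\theta,w)=(\theta-2\pi/k,\ \sigma w).$$

For small $\varepsilon>0$ let $X_\varepsilon=X\setminus\{\varepsilon r>1/3\}$, and use the coordinate $w=\varepsilon y$ near its boundary. The same formula defines a free action of $\langle s\rangle$ on $S^1\times X_\varepsilon$. The quotient

$$W=(S^1\times X_\varepsilon)/\langle s\rangle$$

is the mapping torus of $\sigma$. The coordinates $(\theta,w)$ identify the collar $\{1/4\le|w|\le1/3\}$ of $W$ with the corresponding collar of $T_1/A$. We may therefore replace $T_1/A$ by $W$. Permuting the coordinates of $\mathbb C^3$ cyclically, we do the same for $T_2$ and $T_3$. The result is a closed smooth manifold

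$$M=U\cup W_1\cup W_2\cup W_3 .$$

**Proposition 2.1.** *For small $\varepsilon$, the manifold $M$ has a metric of positive Ricci curvature.*

**Proof.** By Lemma 1.5(a), $\nabla^2(r^2)-2h\to0$ and $|dr|\to1$ at infinity. Choose $R>R_0$ such that

$$\nabla^2(r^2)\ge h,\qquad |d(r^2)|^2\le9r^2\qquad\text{for } r\ge R .$$

Choose a smooth convex function $\kappa(t)$ that vanishes for $t\le R^2$ and equals $t-c$, with $c$ constant, for large $t$. Then $0\le\kappa'\le1$, and $0\le\kappa(t)\le t$ for $t\ge0$.

On $X_\varepsilon$ put $h_\varepsilon=\varepsilon^2h$ and $v=\varepsilon^2\kappa(r^2)$, extended by zero over the compact core. Then $0\le v\le1/9$. With respect to $h_\varepsilon$,

$$\nabla^2v\ge\kappa'\,h_\varepsilon,\qquad |dv|^2\le9\varepsilon^2r^2(\kappa')^2\le\kappa' .$$

By Lemma 1.2 the metric $g_\varepsilon=g(h_\varepsilon,v)$ has $\operatorname{Ric}\ge0$. It is invariant under $s$, so it descends to $W$.

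On the fixed collar $\{1/4\le|w|\le1/3\}$ we have $h_\varepsilon\to|dw|^2$ and $v=|w|^2-c\varepsilon^2\to|w|^2$ smoothly as $\varepsilon\to0$. Thus $g_\varepsilon$ converges smoothly there to the round metric $g_0$. Fix a cutoff function $\chi(|w|)$ equal to $1$ near $|w|=1/4$ and to $0$ near $|w|=1/3$. For small $\varepsilon$ the metric $\chi g_\varepsilon+(1-\chi)g_0$ has $\operatorname{Ric}>0$ on the collar.

Use this metric on the three collars, $g_\varepsilon$ on the rest of each $W_j$, and $g_0$ on $U$. The resulting metric on $M$ has $\operatorname{Ric}\ge0$, with $\operatorname{Ric}>0$ on $U$. Now apply Lemma 1.3. ∎

**Proposition 2.2.** *For small $\varepsilon$, the manifold $M$ is diffeomorphic to $M_k$.*

**Proof.** *Fundamental group.* The complement of three circles in $S^5$ is 2-connected by general position. Hence $\pi_1(U)=A$ and $\pi_2(U)=0$. Since $X$ is simply connected, the map $\pi_1(\partial W_j)\to\pi_1(W_j)=\mathbb Z$ is onto. Its kernel is the fundamental group of the fibre $S^3/\mathbb Z_k$, whose image in $\pi_1(U)$ is $A_j$. By van Kampen's theorem, $\pi_1(M)=A/A_1A_2A_3=1$.

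*Homology.* Since $\pi_2(U)=0$, Hopf's theorem and the Künneth formula give $H_2(U)=H_2(A)=\mathbb Z_k$.

By Lemma 1.5(b), the map $\sigma-1$ on $H_2(X)$ has cokernel $\mathbb Z_k$, and so it is injective. The Wang sequence gives

$$H_1(W)=\mathbb Z,\qquad H_2(W)=\mathbb Z_k,\qquad H_3(W)=0 .$$

By duality, $H_3(W,\partial W)=H^2(W)=0$ and $H_2(W,\partial W)=H^3(W)=\mathbb Z_k$. After excision, the sequence of the pair $(M,U)$,

$$H_3(M,U)\to H_2(U)\to H_2(M)\to H_2(M,U)\to H_1(U)\to H_1(M),$$

becomes

$$0\to\mathbb Z_k\to H_2(M)\to\mathbb Z_k^3\to\mathbb Z_k^2\to0 .$$

The last surjection splits and so has kernel $\mathbb Z_k$. Thus $H_2(M)$ has order $k^2$ and is generated by two elements. In particular $H^2(M)=0$.

*Spin.* It suffices to find a complex structure on $TM\oplus\mathbb R$, since $w_2(M)$ is then the reduction of a class $c_1\in H^2(M)=0$. Over $U$ take the structure that descends from $TS^5\oplus\mathbb R=S^5\times\mathbb C^3$. Over $W$ take the product structure on $TX\oplus(\mathbb R\partial_\theta\oplus\mathbb R)$.

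On $T_1$, the structure from $\mathbb C^3$ agrees along $C_1$ with the flat product structure in the coordinates $(\theta,w)$. As $T_1$ retracts equivariantly to $C_1$, these two are $A$-equivariantly homotopic. Along $\partial W$, the flat product structure is close to the one coming from $X$, by Lemma 1.5(a). So the structures on $U$ and $W_j$ are homotopic along the common boundary and can be glued.

Smale's theorem now gives $H_2(M)\cong G\oplus G$ with $|G|=k$. Since this group has two generators, $G$ is cyclic. Hence $M\cong M_k$. ∎

Propositions 2.1 and 2.2 prove part (1) of Theorem A.

## 3. The Sasakian Case

The analytic input is the following consequence of the transverse Yau theorem of El Kacimi-Alaoui [ElK].

**Theorem 3.1** [BGN, Theorem A]. *If the basic first Chern class of a compact Sasakian manifold is represented by a positive $(1,1)$-form, then the manifold has a Sasakian metric of positive Ricci curvature.*

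Suppose $30\nmid k$. Then one of $d=3,4,5$ is prime to $k$. Fix such a $d$ and take $f$ from the table.

| $d$ | $f(z_0,z_1,z_2,z_3)$ | weights $\mathbf a$ of $z_1,z_2,z_3$ |
|---|---|---|
| $3$ | $z_0+z_1^3+z_2^3+z_3^3$ | $(1,1,1)$ |
| $4$ | $z_0+z_1^4+z_2^4+z_3^2$ | $(1,1,2)$ |
| $5$ | $z_0z_1+z_1^6+z_2^3+z_3^2$ | $(1,2,3)$ |

If $z_0$ has weight $d$, then $f$ has degree $|\mathbf a|=a_1+a_2+a_3$. The polynomial $f(z_0^k,z_1,z_2,z_3)$ has an isolated singularity, weights $(d,k\mathbf a)$ and degree $k|\mathbf a|$. Let $L_k$ be its link, viewed as the punctured zero set modulo the weighted action of $\mathbb R_+$.

These families are known; see [BG2, Ko, BG3]. Branched covers are used for such homology computations in [Sav, BG1], and Kollár [Ko] has a general formula for the torsion.

**Proposition 3.2.** *$L_k$ is diffeomorphic to $M_k$ and has a Sasakian metric of positive Ricci curvature.*

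**Proof.** The sum of the weights exceeds the degree by $d>0$. By adjunction, the basic first Chern class of the natural Sasakian structure on $L_k$ is therefore a positive multiple of the transverse Kähler class [BG3]. Theorem 3.1 provides the metric. The link is simply connected and stably parallelizable [Mi], so it remains to show that $H_2(L_k)\cong\mathbb Z_k^2$.

We compare $L_k$ with $L_1$, which is a homology sphere. Indeed, for $d=3,4$ it is the link of a smooth point. For $d=5$, the substitution $z_0\mapsto z_0-z_1^5$ identifies it with the Brieskorn sphere $\Sigma(2,2,2,3)$ [Mi, §9].

The map $q:L_k\to L_1$ given by $z_0\mapsto z_0^k$ is a $k$-fold cover branched along $K=\{z_0=0\}$. This $K$ is a circle bundle over a smooth curve of degree $|\mathbf a|$ in $\mathbb P(\mathbf a)$. The curve has genus one, and the Euler number is $-|\mathbf a|/a_1a_2a_3=-(6-d)$. So $H_1(K)=\mathbb Z^2\oplus\mathbb Z_{6-d}$, where $6-d$ is prime to $k$.

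Put $E_k=L_k\setminus K$. We claim that $q_*:H_2(E_k)\to H_2(E_1)$ is an isomorphism. The argument of $z_0$ fibres $E_1$ over the circle, with fibre $F=\{f(1,z_1,z_2,z_3)=0\}$. The monodromy $\tau$ is the weighted action of $e^{2\pi i/d}$, so $\tau^d=1$. Likewise $E_k$ has fibre $F$ and monodromy $\tau^k$. Since $\gcd(k,d)=1$, the maps $\tau$ and $\tau^k$ generate the same group. They therefore have the same invariants and coinvariants on $H_*(F)$.

Alexander duality gives $H_1(E_1)=\mathbb Z$. By the Wang sequence, $\tau-1$ is then onto on the finitely generated group $H_1(F)$, and hence injective. So $H_1(F)$ has no nonzero invariants. The Wang sequences now identify both $H_2(E_k)$ and $H_2(E_1)$ with the coinvariants of $H_2(F)$, compatibly with $q_*$. This proves the claim.

With the Thom isomorphism, the sequence of the pair $(L_k,E_k)$ reads

$$H_1(K)\xrightarrow{\ \partial_k\ }H_2(E_k)\to H_2(L_k)\to H_0(K)\to H_1(E_k).$$

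The last map is injective, because $z_0$ winds once around a meridian of $K$. The map $\partial_1$ is an isomorphism, because $L_1$ is a homology sphere. Finally $q_*\partial_k=k\,\partial_1$, because $q$ is the identity on $K$ and has degree $k$ on normal discs. Therefore

$$H_2(L_k)\cong\operatorname{coker}\partial_k\cong H_1(K)/kH_1(K)\cong\mathbb Z_k^2 .\qquad ∎$$

This completes the proof of Theorem A.

**Remarks 3.3.**

1. The polygon in Lemma 1.5 is what makes $H_2(M)$ finite. With the points $p_j$ on the $x_3$-axis, $\sigma$ would act trivially on $H_2(X)$, and $M$ would have $b_2=3(k-1)$.
2. The orbifold $S^5/A$ is the link of $z_0^k=z_1z_2z_3$. The resolution in Section 2 is not required to preserve a Reeb field, which is why Kollár's obstruction does not apply to it.
3. We do not treat general connected sums such as $M_k\#M_k$.
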